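\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mt}{^{\mathsf T}}
\newcommand{\Os}{O_*}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\title{Least squares inference under unknown error correlation:\\ the exact Berry--Esseen rate in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the regressors are random, the classical $t$ statistic can be close to normal even though the errors are correlated in an unknown way. For $n$ observations, $d=o(n^{1/2})$ regressors and error correlation matrix $V$, Zhang, Ding, Zhou and Wang bounded the approximation error by $\lambda_{\min}^{-3/2}(V)\max(d,\log n)n^{-1/2}$. We show that in their model the exact worst-case order is
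\[
\frac1{\sqrt n}+\frac{d(n-d)}{n^2}+\frac1{n-d}\qquad\text{for all }1\le d<n,
\]
with no condition on the eigenvalues of $V$. The middle term comes from an explicit bias caused by skewness of the regressors. Consequently, the Student approximation is uniformly valid if and only if $\min(d,n-d)=o(n)$. With identically distributed rows, including an intercept removes the bias.

\medskip\noindent{\bf Keywords:} Berry--Esseen bound; High-dimensional regression; Random design; Stein's method.
\end{abstract}

\section{Linear regression: dimension, skewness, and error correlation}

\subsection{Earlier work and the present contribution}

Consider the model $y=X\beta+\varepsilon$ with an $n\times d$ design matrix $X$ and $\nu=n-d\ge1$ residual degrees of freedom. Let $\widehat\beta$ be the ordinary least squares (OLS) estimator and $\widehat\sigma^2=\|y-X\widehat\beta\|^2/\nu$. We study
\[
T_j=\frac{\widehat\beta_j-\beta_j}{\widehat\sigma\{e_j\mt(X\mt X)^{-1}e_j\}^{1/2}},\qquad
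\Delta=\sup_{t\in\mathbb R}|\pr(T_j\le t)-\Phi(t)|,
\]
where $e_j$ is the $j$th basis vector and $\Phi$ is the standard normal distribution function.

Randomness of $X$ can make up for dependence among the errors. \citet{chet} showed this for a randomly assigned regressor. The closest work to ours is \citet{zdwz}, who allow correlation so strong that $\widehat\beta_j$ is not asymptotically normal. For sub-Gaussian regressors and errors and $d=o(n^{1/2})$, their Theorem 2.1 states that
\begin{equation}\label{old}
\Delta\lesssim\lambda_{\min}^{-3/2}(V)\max(d,\log n)\,n^{-1/2},
\end{equation}
where $V$ is the error covariance matrix scaled to have trace $n$.

Two later papers approach the question through rotational invariance. If the design is left-spherical, for instance centered Gaussian, then $T_j\sim t_\nu$ for every fixed nonzero error vector \citep{dual,xia}. \citet{xia} also bound the departure from the nominal law by a power of a Wasserstein distance to rotational invariance. For independent observations, \citet{krw} give Berry--Esseen bounds for projection parameters, and \citet{ckr} go beyond $d=o(n^{1/2})$ by correcting a bias. To our knowledge, none of this work determines the order of $\Delta$ in the model of \citet{zdwz}.

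We determine that order for every $(n,d)$. The eigenvalue factor and the logarithm in \eqref{old} can both be removed. The dimension enters through $d/n$ instead of $d/n^{1/2}$, so the rate $n^{-1/2}$ holds for all $d\le n^{1/2}$ and asymptotic normality holds for all $d=o(n)$. Asymptotic normality can fail when $d/n$ has a limit in $(0,1)$. It holds again when $d/n\to1$, provided $\nu\to\infty$.

\subsection{An example that shows where robustness ends}\label{example}

Let $X=Z\Sigma^{1/2}$, where the entries of $Z$ are independent copies of a bounded standardized variable with third moment $\kappa_0\ne0$. Take $\Sigma^{-1/2}=1_d1_d\mt+I_d-e_je_j\mt$, which is positive definite and has $j$th column $1_d$. Let the errors be normal with covariance $(1-\rho)I_n+\rho1_n1_n\mt$, where $0<\rho<1$. If $d/n\to\gamma\in(0,1)$, Theorem \ref{cond} below gives
\[
T_j\longrightarrow g-\kappa_0\{\gamma(1-\gamma)\}^{1/2}\frac{\rho^{1/2}g'}{(\rho g'^2+1-\rho)^{1/2}}
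\]
in distribution, with $g$ and $g'$ independent standard normal. The two-sided $t$ test therefore rejects too often in the limit. The distortion disappears as $\gamma$ tends to either $0$ or $1$.

Section \ref{upper} gives upper bounds that account for this example, Section \ref{lower} shows that they are sharp, and Section \ref{mixed} adds fixed regressors. We work under the following conditions.

\begin{assumption}\label{ass}
The dimensions satisfy $1\le d<n$.

(i) $X=Z\Sigma^{1/2}$ with $\Sigma$ positive definite. The entries $z_{ik}$ of $Z$ are independent, have mean zero and variance one, and satisfy $E|z_{ik}|^p\le K_p$ for every $p\ge1$.

(ii) $\varepsilon$ is independent of $Z$.

(iii) $\varepsilon=\sigma V^{1/2}w$ with $\sigma>0$, where $V$ is positive semidefinite, $\operatorname{tr}V=n$ and $\max_iV_{ii}\le K$. The entries of $w$ are independent, have mean zero and variance one, and satisfy $Ew_i^6\le K$.
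\end{assumption}

These conditions are weaker than those of \citet{zdwz}. In particular, $V$ may be singular, the regressors may be discrete, and the errors need only six moments. We set $T_j=0$ when it is undefined; the bounds cover that event.

Throughout, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_p$ is the $\ell_p$ norm of a vector. Constants, including those in $O(\cdot)$, depend only on $K$ and $(K_p)$. Put
\[
u=\frac{\Sigma^{-1/2}e_j}{\|\Sigma^{-1/2}e_j\|},\qquad v=\frac{\varepsilon}{\|\varepsilon\|},\qquad
\kappa=(\kappa_{ik})\in\mathbb R^{n\times d},\quad\kappa_{ik}=Ez_{ik}^3 .
\]

\section{Validity of OLS inference in every dimension}\label{upper}

\begin{theorem}[Berry--Esseen bound]\label{main}
Under Assumption \ref{ass},
\[
\Delta\le C\left\{\frac1{\sqrt n}+\frac1{n-d}+\frac{(n-d)\lambda_{\max}(V)\|\kappa u\|^2}{n^4}\right\}
\le C'\left\{\frac1{\sqrt n}+\frac1{n-d}+\frac{d(n-d)}{n^2}\right\}.
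\]
\end{theorem}

The second inequality uses $\lambda_{\max}(V)\le n$ and $\|\kappa u\|^2\le Cn\|u\|_1^2\le Cnd$. The first shows that $\Delta\le C(n^{-1/2}+\nu^{-1})$ for all $d<n$ in each of three cases: $\kappa=0$, $\Sigma$ diagonal, or $\lambda_{\max}(V)\le n^{1/2}$. Thus the failure in Section \ref{example} needs skewed regressors, correlated regressors and strongly correlated errors together.

Theorem \ref{main} is obtained by averaging a bound that places no condition on the law of the errors.

\begin{theorem}[conditional bound]\label{cond}
Under Assumption \ref{ass}(i) and (ii), on the event $\varepsilon\ne0$,
\[
\sup_t|\pr(T_j\le t\mid\varepsilon)-\Phi(t+b)|\le C\left\{\Big(\frac\nu n\Big)^{1/2}\|v\|_4^2+\frac1{\sqrt n}+\frac1\nu\right\},
\qquad b=\Big(\frac\nu n\Big)^{1/2}\frac{v\mt\kappa u}{n}.
\]
\end{theorem}

Here is an informal account of the shift. Take $\Sigma=I_d$. Then $\widehat\beta_k-\beta_k=z_k\mt M\varepsilon/z_k\mt Mz_k$, where $z_k$ is the $k$th column and $M$ projects off the other columns. Skewness makes the numerator and the denominator correlated, which gives a bias of about $-\sum_i\kappa_{ik}\varepsilon_i/n^2$. For one coefficient this is negligible. For general $\Sigma$, the $d$ biases are added with weights $u_k$, and $|b|$ can be as large as a multiple of $(d\nu)^{1/2}/n$.

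Under Assumption \ref{ass}(iii), $b$ has mean $O(n^{-1/2})$. Its main effect on $\Delta$ is therefore through $Eb^2$, which explains the term $d\nu/n^2$. Lemma \ref{errors} in the Appendix supplies these facts, together with the bound $E\|v\|_4^2\le Cn^{-1/2}$ for arbitrary $V$.

\begin{remark}
The proof of \eqref{old} replaces $Z\mt Z/n$ by $I_d$, which costs $d/n^{1/2}$. We instead derive an identity of the type introduced by \citet{stein} from the orthogonality of the residuals to the regressors. The indicator function is handled by the monotonicity and exchangeability argument of \citet{sz}; see also \citet{lrp}. When $\nu$ is much smaller than $n$, we add the columns in blocks and telescope against a normal remainder, as in \citet{bolt}. Projecting columns onto a small residual space and applying a central limit theorem there is an idea of \citet{tv} and \citet{nv}.
\end{remark}

\section{Sharpness of the rate}\label{lower}

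Let $\mathcal P_{n,d}$ be the class of models of the form in Assumption \ref{ass} in which the $z_{ik}$ and $w_i$ have sub-Gaussian norm at most $10$, the error variances lie in $[1/10,10]$, $V$ is positive definite, and $T_j$ is defined almost surely. These are the conditions of \citet{zdwz} without their restriction on $d$.

\begin{theorem}[exact rate]\label{sharp}
There are absolute constants $c,C>0$ such that, for all $1\le d<n$,
\[
c\left\{\frac1{\sqrt n}+\frac{d(n-d)}{n^2}+\frac1{n-d}\right\}\le\sup_{\mathcal P_{n,d}}\Delta\le C\left\{\frac1{\sqrt n}+\frac{d(n-d)}{n^2}+\frac1{n-d}\right\}.
\]
\end{theorem}

The three terms dominate, in turn, when $d\le n^{1/2}$, when both $d$ and $\nu$ exceed $n^{1/2}$, and when $\nu\le n^{1/2}$. The last term is the order of the distance between $t_\nu$ and the normal law. It does not obstruct inference with Student quantiles, even for bounded $\nu$.

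\begin{corollary}[Student approximation]\label{student}
Let $n\to\infty$ and $d=d_n$. Then
\[
\sup_{\mathcal P_{n,d}}\sup_t|\pr(T_j\le t)-\pr(t_{n-d}\le t)|\to0
\quad\text{if and only if}\quad\min(d,n-d)/n\to0 .
\]
\end{corollary}

We do not determine the exact order of the distance to $t_\nu$ when $\nu=O(n^{1/2})$. Nor have we tried to minimize the number of moments required of $Z$.

\section{Adding fixed regressors}\label{mixed}

\citet[Section 4]{zdwz} report, with a simulation, that inference for random regressors remains valid in the presence of fixed ones. The next theorem gives a bound in that setting. Let $y=X_0\beta_0+X\beta+\varepsilon$, where $X_0$ is a fixed $n\times d_0$ matrix of full column rank. Let $T_j$ be the usual $t$ statistic for $\beta_j$ in the joint regression. Write $H$ for the projection onto the orthogonal complement of the columns of $X_0$, and put
\[
N=n-d_0,\qquad\nu=N-d\ge1,\qquad v=H\varepsilon/\|H\varepsilon\|.
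\]

\begin{theorem}[mixed design]\label{gen}
Under Assumption \ref{ass}(i) and (ii), on the event $H\varepsilon\neq0$,
\[
\sup_t|\pr(T_j\le t\mid\varepsilon)-\Phi(t+b)|\le C\left\{\Big(\frac\nu N\Big)^{1/2}\|v\|_4^2+\frac1{\sqrt N}+\frac1\nu\right\},
\]
where $b=(\nu/N)^{1/2}N^{-1}\sum_{i,k}H_{ii}v_i\kappa_{ik}u_k$.
\end{theorem}

Theorem \ref{cond} is the case $d_0=0$. The case of an intercept is also worth recording.

\begin{corollary}[intercept]\label{intercept}
Let Assumption \ref{ass} hold with $X_0=1_n$, and suppose that $\kappa_{ik}$ does not depend on $i$. If $n_*=n-1_n\mt V1_n/n>0$, then $\Delta\le C\{n_*^{-1/2}+(n-d-1)^{-1}\}$ for all $d\le n-2$.
\end{corollary}

In Section \ref{example}, $n_*=(n-1)(1-\rho)$. So fitting an intercept restores the rate $n^{-1/2}$ there, although the true model has none.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{lemma}{0}

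The following lemma contains everything we need about the self-normalized errors. It takes the place of Lemma A.1 of \citet{zdwz}, which is the source of the factor $\lambda_{\min}^{-3/2}(V)$ in \eqref{old}.

\begin{lemma}\label{errors}
Let $B$ be a nonzero $n\times n$ matrix whose rows and columns have norm at most $C_0$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $BB\mt$ and $n_*$ their sum. With $w$ as in Assumption \ref{ass}(iii), put $v=Bw/\|Bw\|$, and $v=0$ if $Bw=0$. For every unit vector $x$, with $C$ depending only on $C_0$ and $K$,

(a) $\pr(Bw=0)+E\{(1+|x\mt w|)\|v\|_4^2\}\le Cn_*^{-1/2}$;

(b) $|E(x\mt v)|\le Cn_*^{-1/2}$;

(c) $E(x\mt v)^2\le C\lambda_1/n_*$.
\end{lemma}

\section*{Supplementary material}
\setcounter{section}{0}

Section \ref{secA} proves Lemma \ref{errors}. Section \ref{secB} proves the results of Sections \ref{upper} and \ref{mixed}. Section \ref{secC} proves those of Section \ref{lower}.

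\section{Proof of Lemma \ref{errors}}\label{secA}

We may assume that $n_*$ is large. Put $\xi=Bw$. Let $B_i$ be the $i$th column of $B$, and $B_R$ the submatrix with columns in $R$. For a set $I$ of indices, let $w_I$ be $w$ with the entries outside $I$ replaced by zero, and put
\[
D_r(I)=\sum_{R\subset I,\ |R|=r}\det(B_R\mt B_R),\qquad r=1,2 .
\]
We write $D_r$ when $I$ contains all indices.

\paragraph{Step 1. Small balls.} We claim that
\begin{equation}\label{ball}
\sup_y\pr(\|Bw_I-y\|\le s)\le Cs^rD_r(I)^{-1/2}\qquad(s\ge1,\ r=1,2).
\end{equation}
Let $\Gamma$ be an independent $r\times n$ standard normal matrix, and put
\[
\Xi=\sum_{i\in I}(\Gamma B_i)(\Gamma B_i)\mt1\{\|\Gamma B_i\|\le L\}.
\]
By the Cauchy--Binet formula, $\det\Xi$ is the sum of the variables $\det(\Gamma B_R)^2$, each multiplied by the indicators for $i\in R$. Also, $\det(\Gamma B_R)^2$ is distributed as $\det(B_R\mt B_R)$ times the squared determinant of an $r\times r$ standard normal matrix. For a large constant $L$, the Cauchy--Schwarz and Minkowski inequalities therefore give $E\det\Xi\ge D_r(I)/2$ and $E(\det\Xi)^2\le CD_r(I)^2$. By the Paley--Zygmund inequality, the event $\mathcal G=\{\det\Xi\ge D_r(I)/4\}$ has probability at least some constant $2c_0>0$.

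Choose a constant $L'$ so large that $\pr(\|\Gamma y\|>L'\|y\|)\le c_0$ for all $y$, and that $|Ee^{\mathrm iaw_i}|\le e^{-a^2/4}$ for $|a|\le L/L'$. Conditioning on $w$ gives
\[
c_0\,\pr(\|Bw_I-y\|\le s)\le\pr(\mathcal G,\ \|\Gamma Bw_I-\Gamma y\|\le L's).
\]
Esseen's inequality \citep[Lemma 7.17]{tvbook} states that a random vector in $\mathbb R^r$ with characteristic function $\varphi$ lies in any given ball of radius $\varrho$ with probability at most $C_r\varrho^r\int_{\|a\|\le1/\varrho}|\varphi(a)|\,da$. Apply it given $\Gamma$, with $\varrho=L's$. On the domain of integration $|\varphi(a)|\le\exp(-a\mt\Xi a/4)$, so the integral is at most $C(\det\Xi)^{-1/2}$. This proves \eqref{ball}.

\paragraph{Step 2. Splitting the coordinates.} If $\lambda_1\ge n_*/2$, let $P=qq\mt$, where $q$ is a leading unit eigenvector of $BB\mt$. Otherwise let $P=0$. Put $\xi'=(I-P)\xi$, $\tau^2=E\|\xi'\|^2$ and $\bar\tau=\max(\tau,1)$. Since $\lambda_1q_i^2\le(BB\mt)_{ii}\le C_0^2$,
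\begin{equation}\label{top}
\|P\xi\|_4^2\le\|P\xi\|_\infty\|P\xi\|\le Cn_*^{-1/2}\|\xi\|^2 .
\end{equation}
In both cases $D_1=n_*$ and $D_2=\sum_{a<b}\lambda_a\lambda_b\ge n_*(n_*-\lambda_1)/2\ge n_*\tau^2/4$.

Assign each index to $I_1$ or $I_2$ by a fair coin. Then $D_r(I_a)$ has mean $2^{-r}D_r$. Its variance is at most $CD_1$ for $r=1$. For $r=2$ it is at most $Cn_*D_2$, because the terms of $D_2$ that involve a given index sum to at most $C_0^2n_*$. By Chebyshev's inequality, some partition has $D_1(I_a)\ge D_1/8$ for $a=1,2$, and also $D_2(I_a)\ge D_2/8$ if $\tau$ exceeds a large constant. For this partition, \eqref{ball} gives
\begin{equation}\label{ball2}
\sup_y\pr(\|Bw_{I_a}-y\|\le s)\le Cp(s),\qquad p(s)=sn_*^{-1/2}\min(1,s/\bar\tau),\quad s\ge1 .
\end{equation}

\paragraph{Step 3. Part (a).} Define the seminorm $\mathcal N(w)=|x\mt w|+\bar\tau^{-1/3}\|(I-P)Bw\|_6$. The variances of the $\xi_i'$ are at most $C_0^2$ and sum to $\tau^2$. Rosenthal's inequality thus gives $E\mathcal N(w_{I_a})^6\le C$. Use $\mathcal N(w)\le\mathcal N(w_{I_1})+\mathcal N(w_{I_2})$, condition on one half, and apply \eqref{ball2} to the other. This gives
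\[
E[\{1+\mathcal N(w)\}^3\,1\{\|\xi\|\le s\}]\le Cp(s).
\]
Since $\|v\|_4\le1$, the event $\|\xi\|\le1$ contributes at most $Cn_*^{-1/2}$ to (a). On the event $s/2<\|\xi\|\le s$, the inequality $\|\xi'\|_4^4\le\|\xi'\|\,\|\xi'\|_6^3$ gives
\[
(1+|x\mt w|)\|\xi'\|_4^2/\|\xi\|^2\le4s^{-3/2}\bar\tau^{1/2}\{1+\mathcal N(w)\}^3 .
\]
Summing the expectations over $s=2,4,8,\ldots$ yields at most
\[
Cn_*^{-1/2}\sum_s(\bar\tau/s)^{1/2}\min(1,s/\bar\tau)\le C'n_*^{-1/2}.
\]
Together with \eqref{top}, this proves (a).

\paragraph{Step 4. Parts (b) and (c).} For an independent standard normal vector $g$,
\[
x\mt v=(\pi/2)^{1/2}E\{(x\mt g)\operatorname{sign}(g\mt Bw)\mid w\}.
\]
Put $v_g=B\mt g/\|B\mt g\|$. The classical Berry--Esseen theorem gives $|E\{\operatorname{sign}(g\mt Bw)\mid g\}|\le C\|v_g\|_3^3\le C\|v_g\|_4^2$. Part (a), applied to $B\mt$ and $g$, now proves (b).

Finally, $\operatorname{var}\|\xi\|^2\le C\sum_a\lambda_a^2\le C\lambda_1n_*$. Hence
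\[
E(x\mt v)^2\le2E(x\mt\xi)^2/n_*+\pr(\|\xi\|^2<n_*/2)\le C\lambda_1/n_* .\qed
\]

\section{Proofs of the upper bounds}\label{secB}

We first prove Theorem \ref{gen}. Condition on $\varepsilon$, so that $v$ is a fixed unit vector with $Hv=v$. The vector $u$ may be any unit vector. Order the columns $z_1,\ldots,z_d$ of $Z$ so that $|u_1|\ge\dots\ge|u_d|$.

Write $A=\Os(a)$ if $\|A\|_{L^p}\le C_pa$ for every $p<\infty$. By H\"older's inequality, such bounds may be multiplied. We use three standard moment inequalities. For a column $z$, a fixed vector $q$ and a fixed projection $M$ of rank $l$,
\[
q\mt z=\Os(\|q\|),\qquad z\mt Mz=l+\Os(l^{1/2})
\]
by Rosenthal's inequality and \citet[Lemma B.26]{bs}. For adapted variables $D_k$ and $p\ge2$, the inequality of \citet{burk} gives
\begin{equation}\label{burk}
\Big\|\sum_kD_k\Big\|_{L^p}\le\sum_k\|E(D_k\mid\text{past})\|_{L^p}+C_p\Big(\sum_k\|D_k\|_{L^p}^2\Big)^{1/2}.
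\end{equation}

\subsection{Adding the columns one at a time}

For $S\subset\{1,\ldots,d\}$, put $m_S=N-|S|$ and $\lambda_S=\sum_{k\in S}u_k^2$. Let $M_S$ project onto the orthogonal complement of the columns of $X_0$ and the $z_k$ with $k\in S$. Let $a_S$ be the vector in the span of $\{Hz_k:k\in S\}$ that satisfies $z_k\mt a_S=u_k$ for $k\in S$. Then $M_Sa_S=0$. Define
\[
\theta_S=\big((Nm_S)^{1/2}v\mt a_S,\ m_S\|a_S\|^2,\ N\|M_Sv\|^2/m_S\big),\qquad T_S=\frac{\theta_{S,1}}{(\theta_{S,2}\theta_{S,3})^{1/2}} .
\]
For the full set, $a_S=HZ(Z\mt HZ)^{-1}u$, so $T_S$ is the $t$ statistic $T_j$. If $k\notin S$, then
\begin{equation}\label{update}
M_{S\cup k}=M_S-\eta\eta\mt/Q,\qquad a_{S\cup k}=a_S+\omega\eta/Q,
\end{equation}
where $\eta=M_Sz_k$, $Q=\|\eta\|^2$ and $\omega=u_k-z_k\mt a_S$.

Let $\Omega_S$ be the event that, when the columns of $S$ are added in increasing order, each $Q$ is at least half the rank of the current projection. On $\Omega_S$, the vector $a_S$ is well defined and $M_S$ has rank $m_S$. A bound stated on an event refers to the variable multiplied by the indicator of that event.

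\begin{lemma}\label{apriori}
Let $m=m_S$. Then $\pr(\Omega_S^c)\le C_pm^{-p}$ for all $p$. On $\Omega_S$, for fixed unit vectors $x,y$ in the range of $H$,
\[
\frac Nm\,x\mt M_Sy=x\mt y+\Os(m^{-1/2}),\quad x\mt a_S=\Os\{(Nm)^{-1/2}\},\quad\theta_{S,2}=\lambda_S+\Os(m^{-1/2}).
\]
Suppose also that $S_0$ is an initial segment of $S$ with $m_{S_0}=2m$, and that $u_k^2\le2/N$ on $S\setminus S_0$. Then the two variables
\[
1_{\Omega_S}(\theta_{S,2}-\lambda_S-\theta_{S_0,2}+\lambda_{S_0}),\qquad1_{\Omega_S}(\theta_{S,3}-\theta_{S_0,3})
\]
have conditional means $\Os(N^{-1/2}+m^{-1})$ given the columns in $S_0$.
\end{lemma}

\begin{proof}
Consider the step that adds $z=z_k$ to a set $S'$. Put $l=m_{S'}\ge2$, $M=M_{S'}$ and $a=a_{S'}$. Work on $\Omega_{S'}$, conditionally on the columns in $S'$. We have $\pr(Q<l/2)\le C_pl^{-p}$, and summing over $l>m$ gives the first claim. The indicator $I=1\{Q\ge l/2\}$ satisfies
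\[
I=1+\Os(1/l),\qquad Il/Q=1-(Q-l)/l+\Os(1/l).
\]
For a fixed vector $q$, direct expansion gives
\begin{align*}
|E\{(q\mt z)(Q-l)\}|&=\Big|\sum_i\kappa_{ik}q_iM_{ii}\Big|\le C\|q\|l^{1/2},\\
|E\{(q\mt z)^2(Q-l)\}|&=\Big|2q\mt Mq+\sum_i(Ez_i^4-3)q_i^2M_{ii}\Big|\le C\|q\|^2 .
\end{align*}

Put $Y=Nx\mt Mx/l$ and $Y'=l\|a\|^2$. By \eqref{update}, the increments of $Y$, $Y'-\lambda_{S'}$ and $N^{1/2}x\mt a$, multiplied by $I$, are
\[
D=\frac{IY}{l-1}\Big(1-\frac{l\xi^2}Q\Big),\quad
D'=I\Big\{\frac{(l-1)\omega^2}Q-u_k^2-\|a\|^2\Big\},\quad
D''=IN^{1/2}\frac{(x\mt\eta)\,\omega}Q,
\]
where $\xi=z\mt Mx/\|Mx\|$, and $D=0$ if $Mx=0$. We have $E\xi^2=1$, $E\omega^2=u_k^2+\|a\|^2$ and $E\{(x\mt\eta)\omega\}=0$. With $\gamma=|u_k|+l^{-1/2}$ and $W=1+Y+Y'$, the preceding displays show that all three increments are $\Os(W\gamma l^{-1/2})$, and that
\begin{equation}\label{drift}
|ED|\le CWl^{-2},\qquad|ED'|\le CW(|u_k|/l+l^{-2}),\qquad|ED''|\le CW\gamma/l .
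\end{equation}

Set the increments to zero off $\Omega_{S'}$ and remove the conditioning. Summed over the steps, $\sum\gamma^2/l\le C/m$ and $\sum\gamma/l\le Cm^{-1/2}$. Let $y_k$ be the $L^p$ norm of $W$ before step $k$, on the corresponding event $\Omega_{S'}$. By \eqref{burk} and the Cauchy--Schwarz inequality, $y_k^2\le C+C\sum_{k'<k}\alpha_{k'}y_{k'}^2$, where the weights $\alpha=(\gamma+\gamma^2)/l$ have bounded sum. The discrete Gronwall inequality gives $W=\Os(1)$.

A second application of \eqref{burk} shows that each of the three sums of increments is $\Os(m^{-1/2})$. This proves the displayed estimates for $x=y$, and polarization gives general $y$. For the last claim, take $x=v$ and sum \eqref{drift} over the $m$ steps in $S\setminus S_0$. The event $\Omega_S^c$ contributes only $\Os(1/m)$.
\end{proof}

\subsection{Integration by parts in one column}

In this subsection $z$ is one column of $Z$, with third moments $\kappa_i$. Fix a projection $M$ of rank $m+1\ge2$ and vectors $p_1,p_2,p_3$ of norm at most $2$. Put $\eta=Mz$ and
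\[
x=(p_1\mt z,\ p_2\mt z,\ p_3\mt z,\ \|\eta\|^2/m),\qquad
\pi_i^2=\sum_{a=1}^3p_{ai}^2+\frac{M_{ii}}m,\qquad\delta=\Big(\sum_i\pi_i^4\Big)^{1/2}.
\]
Then $x=\Os(1)$, $\sum_i\pi_i^2\le C$ and $\sum_i\pi_i^3\le C\delta$.

Call a function of $x$ \emph{$L$-tame}, for $L\ge1$, if it has a locally Lipschitz gradient and it and its derivatives of order at most two are bounded by $L(1+\|x\|)^C$. An \emph{$L$-tame field} is a map $h(z)=\phi_1(x)p_1+\phi_2(x)\eta/m$ with $\phi_1$ and $\phi_2$ both $L$-tame. Put $\cA h=\dv h-z\mt h$.

Fix a smooth cutoff $y\mapsto[y]$ that takes values in $[1/8,8]$, has bounded derivatives, and equals $y$ on $[1/4,4]$.

\begin{lemma}\label{ibp}
Let $h$ be an $L$-tame field.

(a) $|E\cA h|\le CL\delta$.

(b) Let $U=\gamma\phi_3(x)$, where $0<\gamma\le2$ and $\phi_3$ is $L$-tame. Let $\chi$ be concave, with $\chi(0)=0$ and left derivative satisfying $|\chi'(y)|\le L(1+|y|)^C$. Then
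\[
|E\cA\{\chi(U)h\}|\le CL^C\gamma(\delta+1/m),
\]
where the divergence is computed by the chain rule using $\chi'$.

(c) Suppose that $Mp_1=p_1$ and $p_1\mt p_3=0$. Let $c=u_0-m^{-1/2}x_3$ and $\gamma=|u_0|+m^{-1/2}$, where $|u_0|\le1$. Then
\[
E(cx_1/[x_4])=-u_0\sum_i\kappa_ip_{1i}M_{ii}/m+O\{\gamma m^{-1/2}(\delta+1/m)\}.
\]
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial z_i$. Since $|\eta_i|\le M_{ii}^{1/2}\|\eta\|$, we have $|\eta_i|/m\le\pi_ix_4^{1/2}$. Also $\partial_i\eta_i/m\le\pi_i^2$. Hence, for $P=CL(1+\|x\|^2)^C$ with suitable $C$,
\[
|\partial_i^rh_i|\le\pi_i^{r+1}P,\qquad|\partial_i^rU|\le\gamma\pi_i^rP\qquad(r=0,1,2).
\]
Changing $z_i$ by $\zeta$ changes $1+\|x\|$ by a factor of at most $C(1+|\zeta|)^2$. These bounds therefore also control Taylor remainders in $z_i$.

(a) Expansion around $z_i=0$ gives $E(z_ih_i)=E\partial_ih_i+O(L\pi_i^3)$. Sum over $i$.

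(b) In this part the implied constants include powers of $L$. Replace $z_i$ by an independent copy $z_i'$, and put $\zeta_i=z_i-z_i'$. Let $\Delta_iF$ be the original value of a function $F$ minus its new value, and let $\bar F$ be the average of the two. By exchangeability,
\[
E\{z_i\chi(U)h_i\}=\tfrac12E\{\zeta_i\chi(U)\Delta_ih_i\}+\tfrac12E\{\zeta_i\bar h_i\Delta_i\chi(U)\}.
\]
Concavity gives
\[
0\le\Delta_i\chi(U)-\chi'(U)\Delta_iU\le-\Delta_i\chi'(U)\,\Delta_iU .
\]
Replacing $\Delta_i\chi(U)$ by $\chi'(U)\Delta_iU$ thus causes an error $R_i$ with
\[
|R_i|\le-\tfrac12\pi_iE\{|\zeta_i|\bar P\,\Delta_i\chi'(U)\,\Delta_iU\}=-\pi_iE\{|\zeta_i|\bar P\chi'(U)\Delta_iU\}.
\]
The equality uses exchangeability again.

Now substitute
\[
\Delta_ih_i=\zeta_i\partial_ih_i+\Os(\pi_i^3),\qquad\Delta_iU=\zeta_i\partial_iU+\Os(\gamma\pi_i^2),
\]
together with $\bar h_i=h_i+\Os(\pi_i^2)$, $\bar P=P+\Os(\pi_i)$ and $\chi(U)=\Os(\gamma)$. Put $g_i=(z_i^2-1)/2$ and $\tilde g_i=E(\zeta_i|\zeta_i|\mid z_i)$. Both are centered functions of $z_i$. Summing over $i$, we obtain
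\begin{align*}
|E\cA\{\chi(U)h\}|\le{}&E\Big|\chi(U)\sum_ig_i\partial_ih_i\Big|+E\Big|\chi'(U)\sum_ig_ih_i\partial_iU\Big|\\
&+E\Big|\chi'(U)P\sum_i\tilde g_i\pi_i\partial_iU\Big|+O(\gamma\delta).
\end{align*}
By the chain rule, each variable inside the absolute values is a combination, with coefficients $\Os(\gamma)$, of a bounded number of sums of the forms
\[
\sum_ig_iq_i\ \ (|q_i|\le\pi_i^2),\qquad\sum_ig_iq_i\eta_i/m\ \ (|q_i|\le\pi_i),\qquad\sum_ig_i\eta_i^2/m^2 .
\]
Here the $q_i$ are deterministic, and $g_i$ may be replaced by $\tilde g_i$.

The first sum has $L^2$ norm at most $C\delta$. The third has $L^2$ norm at most $C\sum_iM_{ii}/m^2\le C/m$. The second equals $\sum_{i,l}q_iM_{il}g_iz_l/m$. Its diagonal part has $L^2$ norm at most $C\sum_i\pi_i^3$, and its off-diagonal part is centered with variance at most $C\sum_iq_i^2M_{ii}/m^2\le C\delta^2$. The Cauchy--Schwarz inequality proves (b).

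(c) Put $\psi(y)=1/[y]$ and $F=c\psi(x_4)$. Taylor expansion in $z_i$ gives
\[
E(z_iF)=E\partial_iF+\tfrac12\kappa_iE\partial_i^2F+\text{a remainder controlled by }\partial_i^3F .
\]
We have $c=\Os(\gamma)$, $|\partial_ic|\le\gamma\pi_i$ and $\psi'(x_4)=-1+\Os(m^{-1/2})$. Moreover,
\[
\partial_ix_4=2\eta_i/m=\Os(\pi_im^{-1/2}),\qquad\partial_i^2x_4=2M_{ii}/m\le2\pi_im^{-1/2}.
\]
These bounds also hold uniformly as $z_i$ moves toward zero. Therefore
\[
\partial_i^2F=-2cM_{ii}/m+\Os(\gamma\pi_i^2m^{-1/2}),\qquad\partial_i^3F=\Os(\gamma\pi_i^2m^{-1/2}).
\]
Finally, $\sum_ip_{1i}\partial_iF=2c\psi'(x_4)x_1/m$. Its mean is $O(\gamma m^{-3/2})$, because $E(cx_1)=0$. Multiply the expansion by $p_{1i}$, sum over $i$, and use $Ec=u_0$.
\end{proof}

\subsection{Adding a block of columns}

Put $\varkappa_k=N^{-1}\sum_iH_{ii}v_i\kappa_{ik}$. Since $\sum_iH_{ii}^2\le N$, we have $|\varkappa_k|\le CN^{-1/2}$. Define
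\[
b_S=\Big(\frac{m_S}{N\lambda_S}\Big)^{1/2}\sum_{k\in S}u_k\varkappa_k,\qquad T_S^*=T_S+b_S,\qquad\delta_m=\frac mN\|v\|_4^2+N^{-1/2}.
\]
Then $|b_S|\le C$, and $b_S=b$ for the full set.

\begin{lemma}\label{block}
Let $S_0\subset S$ be initial segments of $\{1,\ldots,d\}$. Put $J=S\setminus S_0$ and $m=m_S$, and suppose that $\lambda_S\ge1/2$. Assume one of the following.

(I) $S_0$ is empty and $m>N/4$. In this case put $\rho=0$ and $T_{S_0}=b_{S_0}=0$.

(II) $m_{S_0}=2m$, $\lambda_{S_0}\ge1/2$, and $u_k^2\le2/N$ on $J$. In this case put $\rho=\{\lambda_{S_0}/(2\lambda_S)\}^{1/2}$.

Then, for an independent standard normal $g$ and all $t$,
\[
\big|\pr(T_S^*\le t)-\pr\{\rho T_{S_0}^*+(1-\rho^2)^{1/2}g\le t\}\big|\le C\Big(\frac{\delta_m}{1+t^2}+\frac1m\Big).
\]
\end{lemma}

\begin{proof}
Denote the bracket on the right by $\mathcal R$. Call an event \emph{negligible} if its probability is at most $C_pm^{-p}$ for all $p$. In both cases $|J|\le3m$, so the numbers $\gamma_k=|u_k|+m^{-1/2}$ satisfy $\sum_{k\in J}\gamma_k^2\le C$.

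Put $\bar b=(m/N)^{1/2}\sum_{k\in J}u_k\varkappa_k$. Then $b_S=\rho b_{S_0}+\bar b\lambda_S^{-1/2}$. As $b_S$ is bounded, it suffices to prove
\begin{equation}\label{goal}
\pr(T_S\le t)=E\Phi\left\{\frac{t-\rho T_{S_0}+\bar b\lambda_S^{-1/2}}{(1-\rho^2)^{1/2}}\right\}+O(\mathcal R).
\end{equation}

\paragraph{Step 1. The test function.} On $\Omega_{S_0}$, put
\[
\theta_1^\circ=(Nm)^{1/2}v\mt a_{S_0},\qquad\theta_2^\circ=m\|a_{S_0}\|^2,\qquad L_0=1+|\theta_1^\circ|+\theta_2^\circ .
\]
By Lemma \ref{apriori}, $L_0=\Os(1)$. For $\theta\in\mathbb R^3$ define
\[
\alpha=([\theta_2][\theta_3])^{-1/2},\qquad T=\alpha\theta_1,\qquad\mu=\alpha(\theta_1^\circ-\bar b),\qquad\tau^2=\big[1-\theta_2^\circ/[\theta_2]\big].
\]
The function $f(s,y)=\Phi(\min(s,y))\{1-\Phi(\max(s,y))\}/\Phi'(s)$ solves Stein's equation
\[
\partial_sf-sf=1\{s\le y\}-\Phi(y),
\]
with the left derivative taken at $s=y$. Put
\[
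G(\theta)=\frac\alpha\tau\,f\Big(\frac{T-\mu}\tau,\frac{t-\mu}\tau\Big).
\]
Wherever the cutoffs are inactive,
\begin{equation}\label{stein}
\theta_3(\theta_2-\theta_2^\circ)\frac{\partial G}{\partial\theta_1}-(\theta_1-\theta_1^\circ+\bar b)G=1\{T\le t\}-\Phi\Big(\frac{t-\mu}\tau\Big).
\end{equation}

On $\{s\le y\}$, the derivatives of $f$ of order at most two are bounded by
\[
C(1+|s|)^2(1+|y|)\exp\{(s_+^2-y_+^2)/2\}\le C'(1+|s|)^7(1+|y|)^{-4}.
\]
For the last inequality, treat $|y|\le2|s|$ and $y>2|s|$ separately. The final bound also holds on $\{s\ge y\}$, because $f(-s,-y)=f(s,y)$.

Let $\chi(y)=-(y-t)_+$ if $t\ge0$, and $\chi(y)=-(t-y)_+$ if $t<0$. This function is concave, and both $\chi(y)$ and $\chi'(y)$ vanish unless $|y|\ge|t|$. In the coordinates $(T,\theta_2,\theta_3)$, the function $G$ is continuous, and its gradient is discontinuous only through a jump of $-\alpha\tau^{-2}$ in $\partial G/\partial T$ at $T=t$. Hence
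\begin{equation}\label{split}
G=G_0+\alpha\tau^{-2}\chi(T),
\end{equation}
where $G_0$ has a locally Lipschitz gradient. By the bounds on $f$, the derivatives of $G_0$ of order at most two, as well as $\chi(T)$ and $\chi'(T)$, are bounded by
\[
CL_0^C(1+|\theta_1|)^C/(1+t^2).
\]

\paragraph{Step 2. An exact identity.} Fix $k\in J$. Use the notation of Lemma \ref{ibp} with
\[
z=z_k,\quad M=M_{S\setminus k},\quad p_1=(N/m)^{1/2}Mv,\quad p_2=m^{1/2}a_{S\setminus k},\quad p_3=m^{1/2}a_{S_0}.
\]
Here $Mp_1=p_1$ and $Mp_2=Mp_3=0$. Let $\cE_k$ be the event that $\Omega_{S\setminus k}$ occurs and these three vectors have norm at most $2$. This event does not depend on $z_k$. Put
\[
\omega=u_k-m^{-1/2}x_2,\qquad c=u_k-m^{-1/2}x_3,\qquad
\theta^{(k)}=\big((Nm)^{1/2}v\mt a_{S\setminus k},\ \|p_2\|^2,\ \|p_1\|^2\big),
\]
and define the following functions of $z$:
\[
\widehat\theta=\theta^{(k)}+\frac{(x_1\omega,\ \omega^2,\ -x_1^2/m)}{[x_4]},\qquad h=c\Big(p_1-\frac{x_1\eta}{m[x_4]}\Big).
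\]
The dependence of $x,\eta,\omega,c,\widehat\theta$ and $h$ on $k$ is suppressed.

Let $\cE$ be the event that $\Omega_S$ and all the $\cE_k$ occur, and that $\theta_{S,2}$, $\theta_{S,3}$, $1-\theta_2^\circ/\theta_{S,2}$ and all the $x_4$ lie in $(1/4,4)$. By Lemma \ref{apriori}, $\cE^c$ is negligible.

On $\cE$, \eqref{update} gives $\widehat\theta=\theta_S$ and $h=c(N/m)^{1/2}M_Sv$. Thus $h$ is proportional to the residual vector, and $z\mt h=0$. The derivative of $x$ along $h$ is $(c\theta_{S,3},0,0,0)$. It follows that
\[
h\cdot\nabla_z\widehat\theta=\frac{c\theta_{S,3}}{x_4}\Big(\omega,\ 0,\ -\frac{2x_1}m\Big),\qquad
\dv h=-\frac{cx_1\{(m+1)+1-2\}}{mx_4}=-\frac{cx_1}{x_4}.
\]

The vectors $\eta/(mx_4)$, for $k\in J$, belong to the basis dual to $\{Hz_l:l\in S\}$. Since $z_k\mt(a_S-a_{S_0})$ equals $c$ for $k\in J$ and $0$ for $k\in S_0$, we have $a_S-a_{S_0}=\sum_{k\in J}c\eta/(mx_4)$. Taking inner products with $v$ and with $a_S$ gives
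\[
\sum_{k\in J}cx_1/x_4=\theta_{S,1}-\theta_1^\circ,\qquad\sum_{k\in J}c\omega/x_4=\theta_{S,2}-\theta_2^\circ .
\]
Consequently, on $\cE$ and with $\theta=\theta_S$,
\begin{equation}\label{exact}
\sum_{k\in J}\dv\{G(\widehat\theta)h\}=\theta_3(\theta_2-\theta_2^\circ)\frac{\partial G}{\partial\theta_1}-(\theta_1-\theta_1^\circ)G-\frac2m\theta_3(\theta_1-\theta_1^\circ)\frac{\partial G}{\partial\theta_3}.
\end{equation}
The last term is $\Os(1/m)$.

\paragraph{Step 3. The mean of one divergence.} Apply Lemma \ref{apriori} to the vectors $He_i$, whose norms are $H_{ii}^{1/2}$. On $\cE_k$ it gives
\begin{gather*}
M_{ii}/m=(H_{ii}/N)\{1+\Os(m^{-1/2})\},\qquad p_{1i}=(m/N)^{1/2}v_i+\Os\{(H_{ii}/N)^{1/2}\},\\
|p_{2i}|+|p_{3i}|=\Os\{(H_{ii}/N)^{1/2}\}.
\end{gather*}
Hence $\delta=\Os(\delta_m)$. Next apply the same lemma to the projection under $H$ of the vector $(\kappa_{ik}H_{ii})_i$, whose norm is $O(N^{1/2})$. This gives
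\begin{equation}\label{bias}
\sum_i\kappa_{ik}p_{1i}\frac{M_{ii}}m=\frac1N\sum_i\kappa_{ik}H_{ii}p_{1i}+\Os\{(Nm)^{-1/2}\}=\Big(\frac mN\Big)^{1/2}\varkappa_k+\Os\{(Nm)^{-1/2}\}.
\end{equation}

Condition on all columns other than $z_k$, on the event $\cE_k$. The field $h/\gamma_k$ and the coordinates of $(\widehat\theta-\theta^{(k)})/\gamma_k$ are $C$-tame. Put $\widetilde G=G(\widehat\theta)-G(\theta^{(k)})$, and let $T^{(k)}$ be the value of $T$ at $\theta^{(k)}$. By \eqref{split},
\[
(1+t^2)\widetilde G=\gamma_k\phi+\phi'\,\widetilde\chi(U),\qquad
\widetilde\chi(y)=(1+t^2)\{\chi(T^{(k)}+y)-\chi(T^{(k)})\}.
\]
Here $U=T(\widehat\theta)-T^{(k)}$, and $\phi'$ is $\alpha\tau^{-2}$ evaluated at $\widehat\theta$. The functions $\phi$, $\phi'$ and $U/\gamma_k$ are $L$-tame, and $\widetilde\chi$ satisfies the hypothesis of Lemma \ref{ibp}(b), with
\[
L=C(L_0+|\theta_1^{(k)}|)^C=\Os(1).
\]
Parts (a) and (b) of Lemma \ref{ibp} therefore give
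\begin{equation}\label{one}
|E\{1_{\cE_k}\cA(\widetilde Gh)\}|\le C\gamma_k^2\mathcal R .
\end{equation}

On $\cE$, we have
\[
\cA(\widetilde Gh)=\dv\{G(\widehat\theta)h\}+G(\theta^{(k)})cx_1/[x_4].
\]
Evaluate the mean of the last term on $\cE_k$ by Lemma \ref{ibp}(c) and \eqref{bias}. Then replace $G(\theta^{(k)})$ by $G(\widehat\theta)$, using $\widetilde G=\Os\{\gamma_k/(1+t^2)\}$ and $|\varkappa_k|\le CN^{-1/2}$. The result is
\begin{equation}\label{two}
E\{1_{\cE_k}G(\theta^{(k)})cx_1/[x_4]\}=-(m/N)^{1/2}u_k\varkappa_kE\{1_{\cE_k}G(\widehat\theta)\}+O(\gamma_k^2\mathcal R).
\end{equation}

All the integrands in \eqref{one} and \eqref{two} are $\Os(1)$. We may thus replace $\cE_k$ by $\cE$ at a cost of $O(m^{-2})$. Subtracting \eqref{two} from \eqref{one} and summing over $k\in J$ gives
\[
E\Big[1_\cE\sum_{k\in J}\dv\{G(\widehat\theta)h\}\Big]=\bar b\,E\{1_\cE G(\theta_S)\}+O(\mathcal R).
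\]
Combining this with \eqref{stein} and \eqref{exact}, we obtain
\begin{equation}\label{three}
\pr(T_S\le t)=E\{1_{\Omega_S}\Psi(\theta_{S,2},\theta_{S,3})\}+O(\mathcal R),\qquad\Psi(\theta_2,\theta_3)=\Phi\Big(\frac{t-\mu}\tau\Big).
\end{equation}

\paragraph{Step 4. Removing the random scale.} The function $\Psi$ depends only on the columns in $S_0$. Its first and second derivatives are bounded by $CL_0^C/(1+t^2)$.

In case (I), $(\theta_{S,2},\theta_{S,3})=(\lambda_S,1)+\Os(N^{-1/2})$ and $\Psi(\lambda_S,1)=\Phi(t+\bar b\lambda_S^{-1/2})$. So \eqref{three} gives \eqref{goal}.

In case (II), expand $\Psi$ around $\theta^*=(\theta_{S_0,2}\lambda_S/\lambda_{S_0},\ \theta_{S_0,3})$. Since $\lambda_S-\lambda_{S_0}\le2m/N$,
\[
\theta_{S_0,2}\lambda_S/\lambda_{S_0}=\theta_{S_0,2}+\lambda_S-\lambda_{S_0}+\Os(m^{1/2}/N).
\]
By the last part of Lemma \ref{apriori}, the linear term of the expansion has mean $O(\mathcal R)$. The quadratic remainder is $\Os(1/m)$. We may therefore replace $\Psi(\theta_{S,2},\theta_{S,3})$ by $\Psi(\theta^*)$ in \eqref{three}.

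Now $\theta_1^\circ=2^{-1/2}\theta_{S_0,1}$ and $\theta_2^\circ=\theta_{S_0,2}/2$. Outside a negligible event, the cutoffs are inactive at $\theta^*$, and there
\[
\tau^2=1-\rho^2,\qquad\mu=\rho T_{S_0}-\bar b\lambda_S^{-1/2}\{1+\Os(m^{-1/2})\}.
\]
As $|\bar b|\le Cm/N$, the error in $\mu$ is $\Os(N^{-1/2})$, and it changes the mean of $\Psi$ by $O(\mathcal R)$. This proves \eqref{goal}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{gen} and \ref{cond}]
Let $L\ge0$ be the least integer with $2^L\nu>N/4$. For $0\le l\le L$, put $m_l=2^l\nu$ and $S^l=\{1,\ldots,N-m_l\}$. If $L\ge1$, then $|S^L|\ge N/2$. The ordering of the $|u_k|$ then gives $\lambda_{S^L}\ge1/2$ and $u_k^2\le2/N$ outside $S^L$. So Lemma \ref{block} applies to $S^l$ in case (II) for $l<L$, and in case (I) for $l=L$. Let $\rho_l\le2^{-1/2}$ be the corresponding value of $\rho$, and put
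\[
\bar\rho_l=\rho_0\cdots\rho_{l-1},\qquad Y_l=\bar\rho_lT^*_{S^l}+(1-\bar\rho_l^2)^{1/2}g .
\]
Thus $Y_0=T_j+b$. Put also $Y_{L+1}=g$.

Condition on $g$ and apply Lemma \ref{block} at the threshold $\{t-(1-\bar\rho_l^2)^{1/2}g\}/\bar\rho_l$. For $l\ge1$, this threshold has a density bounded by $C\bar\rho_l\le C2^{-l/2}$. Since $(1+t^2)^{-1}$ is integrable, for all $0\le l\le L$,
\[
\sup_t|\pr(Y_l\le t)-\pr(Y_{l+1}\le t)|\le C(2^{-l/2}\delta_{m_l}+1/m_l).
\]
Summing over $l$ and using $2^L\le N/\nu$ gives $C\{(\nu/N)^{1/2}\|v\|_4^2+N^{-1/2}+\nu^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{errors} applies to $B=V^{1/2}$, with $n_*=n$. Average Theorem \ref{cond} over $\varepsilon$, using part (a) of the lemma and $|\Phi(t+b)-\Phi(t)-\Phi'(t)b|\le b^2$. This gives
\[
\Delta\le C(n^{-1/2}+\nu^{-1})+|Eb|+Eb^2 .
\]
Since $\|\kappa u\|\le Cn$, part (b) gives $|Eb|\le Cn^{-1/2}$. Part (c) gives $Eb^2\le C\nu\lambda_{\max}(V)\|\kappa u\|^2/n^4$.
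\end{proof}

\begin{proof}[Proof of Corollary \ref{intercept}]
Here $H_{ii}$ is constant and $1_n\mt v=0$, so $b=0$ in Theorem \ref{gen}. The matrix $B=HV^{1/2}$ has columns of norm at most $K^{1/2}$ and rows of norm at most $2K^{1/2}$, and $\operatorname{tr}(BB\mt)=n_*$. Apply Lemma \ref{errors}(a).
\end{proof}

\section{Proofs of the results in Section \ref{lower}}\label{secC}

\subsection{Proof of Theorem \ref{sharp}}

The upper bound is Theorem \ref{main}. Write $\Delta^*=\sup_{\mathcal P_{n,d}}\Delta$. We use three constructions. In each, $Z$ has a density and $\varepsilon\ne0$, so $T_j$ is defined almost surely.

\paragraph{The term $1/\nu$.} With a normal design and independent standard normal errors, $T_j\sim t_\nu$. Hence $\pr(T_j\le1)=E\varphi(Y)$, where $\varphi(y)=\Phi(y^{1/2})$ and $Y=\chi^2_\nu/\nu$. The function $\varphi$ is concave, and $\varphi''\le-c$ on $(0,2]$. As $EY=1$,
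\begin{equation}\label{l1}
\Delta^*\ge\varphi(1)-E\varphi(Y)\ge cE\min\{(Y-1)^2,1\}\ge c'/\nu .
\end{equation}
The last step is the Paley--Zygmund inequality.

\paragraph{The term $d\nu/n^2$.} Use the model of Section \ref{example} with $\rho=1/2$ and standardized $\mathrm{Beta}(1,2)$ entries, for which $0<\kappa_0<1$. Then $u=d^{-1/2}1_d$ and
\[
b=\kappa_0\frac{(d\nu)^{1/2}}n\cdot\frac{1_n\mt v}{n^{1/2}} .
\]
This variable is symmetric and $|b|\le1$. Moreover, $(1_n\mt v)^2/n$ is distributed as $(n+1)g^2/\{(n+1)g^2+\chi^2_{n-1}\}$, with independent terms, so $Eb^2\ge cd\nu/n^2$. Since $\Phi''\le-c$ on $[1,3]$, we have $\Phi(2)-E\Phi(2+b)\ge cEb^2$. Theorem \ref{cond} and Lemma \ref{errors}(a) give
\begin{equation}\label{l2}
\Delta^*\ge cd\nu/n^2-C(n^{-1/2}+\nu^{-1}).
\end{equation}

\paragraph{The term $n^{-1/2}$.} Suppose that $d\le c_0n$ for a small constant $c_0$, and that $n$ is large. Let $\Sigma=I_d$, let the $z_{ik}$ be uniform on $[-\sqrt3,\sqrt3]$, and let the $w_i$ be independent fair signs. Take $q=(1,\ldots,1,q_n)\mt$, with $q_n\in\{1,2\}$ chosen to make the sum of the entries even. Then $\pr(q\mt w=0)\ge cn^{-1/2}$. Consider the two models
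\[
\varepsilon=(qq\mt/\|q\|+sD)w,\qquad D=I_n\quad\text{or}\quad D=e_1e_1\mt+sI_n .
\]
Both belong to $\mathcal P_{n,d}$ for small $s>0$.

Let $s\to0$. On $\{q\mt w\ne0\}$, the limit of $v$ is the same in both models. On $\{q\mt w=0\}$, it is $n^{-1/2}w$ in the first and $w_1e_1$ in the second. Given $v=n^{-1/2}w$, Theorem \ref{cond} yields $\pr(T_j>2)=1-\Phi(2)+O(n^{-1/2})$, which exceeds $0.02$ for large $n$.

Given $v=\pm e_1$, \eqref{update} yields
\[
T_j=\pm\frac{\nu^{1/2}\xi}{(QM_{11}-\xi^2)^{1/2}},\qquad\xi=e_1\mt Mz_j,\quad Q=z_j\mt Mz_j,
\]
where $M$ projects off the columns other than $z_j$. By symmetry of the rows,
\[
E(\xi-z_{1j})^2=E(1-M_{11})=(d-1)/n .
\]
Also $E(Q/\nu-1)^2\le C/n$. Since $|z_{1j}|\le\sqrt3<2$, Markov's inequality gives $\pr(T_j>2)\le Cd/n\le0.01$ for small $c_0$.

The two limiting laws of $T_j$ therefore differ at $t=2$ by at least $cn^{-1/2}$. One of them is at distance at least $cn^{-1/2}/2$ from $\Phi$. The distance to $\Phi$ is lower semicontinuous under weak convergence, so
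\begin{equation}\label{l3}
\Delta^*\ge cn^{-1/2}\qquad(d\le c_0n).
\end{equation}
For bounded $n$, this follows from \eqref{l1}.

\paragraph{Combining the bounds.} If $d\le c_0n$, then \eqref{l1}--\eqref{l3} prove the theorem. If $d>c_0n$, then $(d\nu/n^2)\nu^{-1}\ge c_0/n$. Hence $n^{-1/2}\le\epsilon\,d\nu/n^2+C_\epsilon/\nu$ for every $\epsilon>0$. With a small $\epsilon$, the bounds \eqref{l1} and \eqref{l2} suffice. \qed

\subsection{Proof of Corollary \ref{student}}

Along subsequences with $\nu\to\infty$, the law $t_\nu$ tends to the normal law, and the claim follows from Theorem \ref{sharp}. It remains to show that $T_j\to t_\nu$ in distribution when $\nu$ is fixed. We prove this for arbitrary sequences of designs and unit vectors $u,v$, in the notation of Section \ref{secB}.

Fix a large $m>\nu$. Let $S_0=\{1,\ldots,n-m\}$, and let $J$ contain the remaining $m-\nu$ indices. By Lemma \ref{apriori}, the event that $\Omega_{S_0}$ occurs and $\theta_{S_0,2},\theta_{S_0,3}\ge1/4$ has probability at least $1-C/m$. On this event $T_{S_0}=\Os(1)$, and we can choose an $n\times(m+1)$ matrix $\Gamma$, depending only on the columns in $S_0$, as follows. Its columns are orthonormal, the first two point along $a_{S_0}$ and $M_{S_0}v$, and the last $m$ span the range of $M_{S_0}$.

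By Lemma \ref{apriori}, each row of $\Gamma$ has norm $\Os\{(m/n)^{1/2}\}$. Lyapunov's central limit theorem, applied given the columns in $S_0$, shows that the vectors $\Gamma\mt z_k$ for $k\in J$ converge to independent standard normal vectors. Also $u_k/\|a_{S_0}\|\to0$ for $k\in J$.

Repeated use of \eqref{update} in the basis $\Gamma$ gives
\[
T_j=\Theta_1T_{S_0}+\Theta_2,\qquad\Theta_1>0 .
\]
Here $(\Theta_1,\Theta_2)$ is a function of $(\Gamma\mt z_k,\ u_k/\|a_{S_0}\|)_{k\in J}$ that depends only on $(m,\nu)$, and it is continuous at almost every value of the limit. Thus $(\Theta_1,\Theta_2)$ converges, conditionally on the columns in $S_0$, to a pair $(\Theta_1^*,\Theta_2^*)$ whose law depends only on $(m,\nu)$.

Theorem \ref{cond}, applied to the columns in $S_0$, shows that $T_{S_0}$ is within Kolmogorov distance $C/m+o(1)$ of a standard normal variable $g$. Therefore, for every monotone Lipschitz function $\varphi:\mathbb R\to[0,1]$,
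\[
\limsup_{n\to\infty}|E\varphi(T_j)-E\varphi(\Theta_1^*g+\Theta_2^*)|\le C/m,
\]
where $g$ is independent of $(\Theta_1^*,\Theta_2^*)$. The same inequality holds for a normal design, for which $T_j\sim t_\nu$ exactly. Hence $\limsup_n|E\varphi(T_j)-E\varphi(t_\nu)|\le2C/m$. Letting $m\to\infty$ gives convergence in distribution. The distribution functions converge uniformly because the limit is continuous. \qed

\end{document}
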